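\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\eop}{\hfill$\square$}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{propo}{PROPOSITION}[section]
\newtheorem{lemma}[propo]{LEMMA}
\newtheorem{theorem}[propo]{THEOREM}
\newtheorem{example}[propo]{EXAMPLE}
\newtheorem{corol}[propo]{COROLLARY}
\newtheorem{question}[propo]{QUESTION}

\begin{document}

\title{Relational covers of finite Ehresmann semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary relations, with their domains and ranges, are the prototypes of Ehresmann semigroups. We determine which finite Ehresmann semigroups are homomorphic images of Ehresmann semigroups of relations on a {\em finite\/} set. They are those that satisfy two explicit `squeeze laws', which can be tested in polynomial time. The cover may then be taken to be projection-separating and, for monoids, $T$-proper. This is a counterpart, for Ehresmann semigroups, of Ash's theorem on semigroups with commuting idempotents.

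The laws hold in all finite restriction semigroups and all finite adequate semigroups, but fail in a monoid of order ten. They cannot be replaced by laws in boundedly many variables, and any prescribed finite group can be forced to divide every finite relational cover of a suitable aperiodic monoid. The proof rests on a general criterion for a finite monoid to have a finite ordered cover in which prescribed inequalities hold.
\end{abstract}

\section{Introduction}\label{intro}

A covering theorem presents each member of a class of semigroups as an image of one built from concrete ingredients, under a homomorphism that is injective on the distinguished idempotents. The model is McAlister's theorem for inverse semigroups \cite{McA}. Jones \cite{J} proved such a theorem for restriction semigroups, the covers being almost perfect or, for monoids, $T$-proper. He also argued that restriction and Ehresmann semigroups have a theory of their own, beyond what they inherit from inverse semigroups. Covering theorems for Ehresmann semigroups are due to Branco, Gomes and Gould \cite{BGG} and to Kudryavtseva and Laan \cite{KL}; see \cite{GGW} for recent work on the one-sided case. These covers are built from words and are typically infinite, even when the semigroup being covered is finite.

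For finite semigroups the fundamental covering theorem is that of Ash \cite{Ash}: a finite semigroup is an image of a semigroup of partial bijections of a finite set if and only if its idempotents commute. In the Ehresmann setting, partial bijections give way to binary relations. The monoids of relations generate the variety of Ehresmann semigroups, as can be seen from Kambites' description of the free objects by trees \cite{Kam}. There is no Wagner--Preston theorem, however, and Hirsch and Mikul\'as \cite{HM} showed that the semigroups isomorphic to semigroups of relations cannot be finitely axiomatized. The counterpart of the question answered by Ash is therefore the following. {\em Which finite Ehresmann semigroups are covered by relations on a finite set?\/} To our knowledge it has not been treated before. We answer it completely.

Let $S$ be an Ehresmann semigroup. An {\em ascent\/} of $S$ is an element of the subsemigroup of $S\times S\times S$ generated by the triples $(a,a,a)$, with $a\in S$, and the triples $(e,f,g)$, with $e\le f\le g$ projections. Thus an ascent records three values of one product, taken as the projections that occur in it are enlarged. We say that $S$ satisfies the {\em squeeze laws\/} if
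\begin{equation}\label{squeeze}
yzx=yx \quad\text{and}\quad xzy=xy
\end{equation}
for every ascent $(x,z,y)$ in which $x$ and $y$ are idempotent. We call $S$ {\em orderable\/} if it has a partial order $\preceq$, compatible with multiplication, such that $ea\preceq a$ and $ae\preceq a$ for all $a\in S$ and all projections $e$. The remaining terms are defined in Section~\ref{prelim}.

\begin{theorem}\label{main} The following are equivalent for a finite Ehresmann semigroup $S$:
\begin{enumerate}[(i)]
\item $S$ is a homomorphic image of an Ehresmann semigroup of binary relations on a finite set;
\item $S$ has a (projection-separating) relational cover on a finite set, which may be taken to be a $T$-proper monoid if $S$ is a monoid;
\item $S$ is a homomorphic image of a finite orderable Ehresmann semigroup;
\item $S$ satisfies the squeeze laws.
\end{enumerate}
These conditions can be decided in time polynomial in $|S|$.
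\end{theorem}

The obstruction is entirely one of finiteness: if infinite sets are allowed, every Ehresmann semigroup has a relational cover (Corollary~\ref{infinite}). It is also invisible in the classical theory, since the squeeze laws hold in every restriction semigroup. That they can fail (Example~\ref{ten}) is further evidence for the view taken in \cite{J}.

The second theorem shows that two improvements one might hope for are impossible. Its second part corresponds to the theorem of Higgins and Margolis \cite{HiM} that the subgroups in Ash's theorem cannot be controlled.

\begin{theorem}\label{sharp} (Theorems~\ref{rank} and \ref{groups}) The class described in Theorem~\ref{main} cannot be defined by identities or pseudoidentities in boundedly many variables. For every finite group $G$, it contains an aperiodic monoid all of whose finite relational covers have $G$ as a divisor.
\end{theorem}

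The proof of Theorem~\ref{main} has two independent halves. In Section~\ref{alternation} we prove a theorem about plain monoids: the squeeze laws are exactly what is needed for a finite ordered cover to exist. In Sections~\ref{matched} and \ref{covers} an ordered cover is converted into a semigroup of relations with the correct domains and ranges. Section~\ref{examples} contains the examples and the proof of Theorem~\ref{sharp}. Section~\ref{onesided} treats left Ehresmann monoids, and the last section specializes to the familiar subclasses.

Several ingredients have antecedents. The prototype of a theorem on ordered covers is that of Straubing and Th\'erien \cite{ST} for $\mathcal J$-trivial monoids. The use of alternating chains, and equations of the same shape as (\ref{squeeze}), come from the work of Boja\'nczyk and Place \cite{BP} on Boolean combinations of open tree languages and of Place and Zeitoun \cite{PZ} on quantifier alternation. Languages that are monotone over an ordered alphabet were studied by Kuperberg \cite{Kup}, and orders on Ehresmann semigroups by Stokes \cite{Sto}. Our matched words are a form of the matching factorizations of \cite{KL}, which go back to the restricted product of \cite{Law}. The passage from an automaton to a relational structure is in the spirit of the tree dualities of \cite{EPTT}. None of these results is assumed. Apart from elementary facts about semigroups and regular languages, we use only the theorems of Ramsey and of Erd\H{o}s and Szekeres.

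\section{Preliminaries}\label{prelim}

An {\em Ehresmann semigroup\/} is a biunary semigroup $(S,\cdot,{}^+,{}^*)$ that satisfies
\[x^+x=x,\qquad (x^+y^+)^+=x^+y^+,\qquad x^+y^+=y^+x^+,\qquad (xy)^+=(xy^+)^+,\]
the left-right duals of these identities for $^*$, and $(x^+)^*=x^+$, $(x^*)^+=x^*$. The elements $x^+$, equivalently the elements $x^*$, are the {\em projections}. They form a semilattice $P_S$, whose order is written $\le$. If $S$ is a monoid, its identity is a projection. The following consequences of the identities, and their duals, will be used without comment: for $a,b\in S$ and $e,f\in P_S$,
\[(ea)^+=ea^+,\qquad (ab)^+\le a^+,\qquad e\le f\ \Rightarrow\ (ae)^+\le(af)^+.\]

Maps are written on the right. Homomorphisms of Ehresmann semigroups respect both unary operations. We write $S^1$ for $S$ with a new identity adjoined. A {\em cover\/} of $S$ is an Ehresmann semigroup $U$ with a homomorphism onto $S$ that is injective on $P_U$.

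Suppose that $U$ is finite and $\beta:U\longrightarrow S$ is any surjective homomorphism. Each $e\in P_S$ has a least preimage $\tilde e$ in $P_U$. The map $e\mapsto\tilde e$ preserves order, for if $e\le f$ then $\tilde e\tilde f$ is also a preimage of $e$.

An Ehresmann monoid $U$ is {\em $T$-proper}, for a plain submonoid $T$, if it is generated as a monoid by $P_U\cup T$ and the least congruence $\sigma$ that identifies all projections separates $T$. For restriction monoids this is the definition in \cite{J}, where it is shown to be equivalent to perfection.

\subsection{Relations}

The binary relations on a set $\Omega$, composed from left to right, form an Ehresmann monoid in which $\rho^+$ and $\rho^*$ are the identity relations on the domain and on the range of $\rho$. An {\em Ehresmann semigroup of relations on $\Omega$\/} is a subsemigroup closed under both operations. It is orderable, by inclusion. A cover of this form is called {\em relational}. A finite one may be called a {\em finite relational cover\/} without reference to $\Omega$: by Theorem~\ref{main}, if there is one at all, there is one on a finite set.

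\subsection{Ordered alphabets}\label{alphabets}

An {\em ordered monoid\/} is a monoid with a partial order compatible with multiplication. If $A$ is a poset, the free monoid $A^*$ is ordered letter by letter: $u\le v$ if $u$ and $v$ have the same length and each letter of $u$ is less than or equal to the letter of $v$ in the same position.

Let $\vp:A^*\longrightarrow M$ be a monoid homomorphism. We call $w\vp$ the {\em value\/} of $w$. A map $\psi$ on $A^*$ {\em determines\/} $\vp$ if $u\psi=v\psi$ implies $u\vp=v\vp$. An {\em ascent of $\vp$\/} is a triple $(u\vp,v\vp,w\vp)$ with $u\le v\le w$, and the squeeze laws for $\vp$ are the equations (\ref{squeeze}) for those ascents $(x,z,y)$ in which $x$ and $y$ are idempotent. A {\em change\/} in a sequence of words $w_0\le w_1\le\cdots\le w_m$ is an index $t$ with $w_{t-1}\vp\ne w_t\vp$. We say that $\vp$ has {\em bounded alternation\/} if there is a uniform bound on the number of changes in such a sequence.

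With an Ehresmann semigroup $S$ we associate the poset
\[A_S=P_S\cup\{\bar a:a\in S\},\]
in which $P_S$ has its usual order and each new letter $\bar a$ is comparable only with itself. Define $\vp_S:A_S^*\longrightarrow S^1$ by $e\mapsto e$ and $\bar a\mapsto a$. Apart from $(1,1,1)$, the ascents of $\vp_S$ are just the ascents of $S$. So $S$ satisfies the squeeze laws if and only if $\vp_S$ does.

\section{The squeeze laws and ordered covers}\label{alternation}

We begin with the calculation that gives the laws their name.

\begin{lemma}\label{order} Let $x\preceq z\preceq y$ in an ordered monoid, and suppose that $x^r$ and $y^r$ are idempotent, where $r\ge1$. Then $y^rzx^{2r-1}=y^rx^r$ and $x^{2r-1}zy^r=x^ry^r$.
\end{lemma}

{\bf Proof}. We have
\[y^rx^r=y^r\,x\,x^{2r-1}\preceq y^r\,z\,x^{2r-1}\preceq y^r\,y\,y^{r-1}x^r=y^rx^r.\]
The second equation is dual.\eop

\begin{theorem}\label{ordered} Let $A$ be a finite poset, $M$ a finite monoid and $\vp:A^*\longrightarrow M$ a homomorphism. The following are equivalent:
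\begin{enumerate}[(a)]
\item $\vp$ is determined by an order-preserving homomorphism $\psi$ from $A^*$ into a finite ordered monoid;
\item $\vp$ satisfies the squeeze laws;
\item $\vp$ has bounded alternation.
\end{enumerate}
\end{theorem}

{\bf Proof}. (a) $\Rightarrow$ (b). Let $u\le v\le w$ have values $x,z,y$, with $x$ and $y$ idempotent. Choose $r$ so that $(u\psi)^r$ and $(w\psi)^r$ are idempotent. By Lemma~\ref{order}, the words $w^rvu^{2r-1}$ and $w^ru^r$ have the same image under $\psi$. They therefore have the same value, that is, $yzx=yx$. The other law is dual.

(b) $\Rightarrow$ (c). By Ramsey's theorem there is an integer $R$ such that any colouring of the three-element subsets of an $R$-element set, with $|M|^2$ colours, admits a five-element set whose three-element subsets all have the same colour. Suppose that $w_0\le\cdots\le w_m$ has at least $|A|R^2$ changes. We derive a contradiction.

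Inserting intermediate words and deleting repeated words cannot reduce the number of changes. So we may assume that each $w_t$ differs from $w_{t-1}$ in exactly one position. Each position is raised fewer than $|A|$ times, so there are $R^2$ changes that occur at pairwise distinct positions. By the Erd\H{o}s--Szekeres theorem, there are changes $t_1<\cdots<t_R$ whose positions $p_1,\ldots,p_R$ form a strictly monotone sequence. Reversing all words and replacing $M$ by its opposite merely interchanges the two laws. Hence we may assume that $p_1<\cdots<p_R$.

For $i<j$, let $[i,j]_t$ be the value of the factor of $w_t$ in positions $p_i,\ldots,p_j-1$. Give the set $\{i,j,k\}$, where $i<j<k$, the colour
\[\bigl(\,[j,k]_{t_i},\ [i,j]_{t_k}\,\bigr).\]
After renumbering, all three-element subsets of $\{1,\ldots,5\}$ have one colour $(x,y)$. Then
\[x=[2,3]_{t_1}=[3,4]_{t_1}=[2,4]_{t_1}\quad\text{and}\quad y=[2,3]_{t_5}=[3,4]_{t_5}=[2,4]_{t_5}.\]
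Since $[2,4]_t=[2,3]_t[3,4]_t$, both $x$ and $y$ are idempotent.

Put $z=[2,4]_{t_3-1}$ and $z'=[2,4]_{t_3}$. Since $t_1\le t_3-1<t_3<t_5$, both $(x,z,y)$ and $(x,z',y)$ are ascents. Hence $yzx=yx=yz'x$.

On the other hand, $[1,2]_{t_3}=y$ and $[4,5]_{t_3}=x$. The words $w_{t_3-1}$ and $w_{t_3}$ differ only in position $p_3$, and $p_2<p_3<p_4$. So there are $l,r\in M$ such that
\[w_{t_3-1}\vp=l\,yzx\,r\qquad\text{and}\qquad w_{t_3}\vp=l\,yz'x\,r.\]
These values are equal, although $t_3$ is a change. This is the required contradiction.

(c) $\Rightarrow$ (a). Let $N$ bound the number of changes. Let $K$ be the monoid of all subsets of $M^{N+2}$, under multiplication of subsets, ordered by inclusion. Define
\[w\psi=\{(w_0\vp,\ldots,w_{N+1}\vp): w_0\le\cdots\le w_{N+1}\le w\}.\]
Clearly $\psi$ preserves order. An ascending sequence below $uv$ is the same thing as the termwise concatenation of one below $u$ with one below $v$, so $\psi$ is a homomorphism.

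Among the tuples in $w\psi$, take any one with the greatest number of unequal adjacent entries, and let it arise from $w_0\le\cdots\le w_{N+1}\le w$. We claim that its last entry is $w\vp$. There are $N+1$ adjacent pairs and at most $N$ changes, so two adjacent entries are equal. Delete one of the two corresponding words, and append $w$ to the sequence. If the last entry was not $w\vp$, the result is a tuple in $w\psi$ with more unequal adjacent entries, which is impossible. Thus $w\vp$ can be read off from $w\psi$.\eop

\section{Matched words}\label{matched}

In this section and the next, $S$ is any Ehresmann semigroup, $P=P_S$ and $\vp=\vp_S$. A triple $(g,a,h)\in P\times S\times P$ is {\em matched\/} if $(gah)^+=g$ and $(gah)^*=h$.

\begin{lemma}\label{step} Let $a\in S$ and $e,g\in P$. There is a matched triple $(g,a,h)$ with $h\le e$ if and only if $g\le(ae)^+$. Dually, for $h\in P$, there is a matched triple $(g,a,h)$ with $g\le e$ if and only if $h\le(ea)^*$.
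\end{lemma}

{\bf Proof}. If $(g,a,h)$ is matched and $h\le e$, then $g=g(ah)^+\le(ae)^+$. Conversely, suppose that $g\le(ae)^+$ and put $h=(gae)^*$. Then $h\le e$, so $gah=gaeh=gae$. Hence $(gah)^+=g(ae)^+=g$ and $(gah)^*=h$.\eop\\

A {\em standard word\/} is a word over $A_S$ of the form
\[w=e_0\bar a_1e_1\cdots\bar a_ne_n\qquad(n\ge0,\ e_i\in P,\ a_i\in S).\]
It is {\em matched\/} if every triple $(e_{i-1},a_i,e_i)$ is matched.

\begin{lemma}\label{greatest} Below each standard word $w$ there is a greatest matched word $\hat w$, and $\hat w\vp=w\vp$.
\end{lemma}

{\bf Proof}. With $w$ as above, put
\[L_i=e_0a_1\cdots a_ie_i,\qquad R_i=e_ia_{i+1}\cdots a_ne_n,\qquad l_i=L_i^*,\qquad r_i=R_i^+.\]
Then $l_i,r_i\le e_i$, and
\[l_0=e_0,\qquad l_i=(l_{i-1}a_i)^*e_i,\qquad r_n=e_n,\qquad r_{i-1}=e_{i-1}(a_ir_i)^+.\]
Let $g_i=l_ir_i$ and $\hat w=g_0\bar a_1g_1\cdots\bar a_ng_n$. Certainly $\hat w\le w$.

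Put $b_i=l_{i-1}a_ir_i$. Since $l_{i-1}\le e_{i-1}$, we have $b_i^+=l_{i-1}(a_ir_i)^+=l_{i-1}r_{i-1}=g_{i-1}$. Dually $b_i^*=g_i$. Therefore $b_i=g_{i-1}b_ig_i=g_{i-1}a_ig_i$, and $\hat w$ is matched.

Next we show that $g_0a_1g_1\cdots a_ig_i=L_ir_i$. This is clear for $i=0$. The inductive step is
\[L_{i-1}r_{i-1}a_ig_i=L_{i-1}g_{i-1}a_ig_i=L_{i-1}b_i=L_{i-1}a_ir_i=L_ir_i.\]
The case $i=n$ gives $\hat w\vp=L_n=w\vp$.

Finally, let $h_0\bar a_1h_1\cdots\bar a_nh_n$ be a matched word below $w$. Then $h_n\le r_n$. If $h_i\le r_i$, then Lemma~\ref{step} gives $h_{i-1}\le e_{i-1}(a_ir_i)^+=r_{i-1}$. So $h_i\le r_i$ for all $i$. Dually $h_i\le l_i$, whence $h_i\le g_i$.\eop

\section{Relational covers}\label{covers}

The next construction runs an automaton along matched words. Two extra states, a source and a sink, ensure that the domains and ranges of the resulting relations depend only on $S$.

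\begin{theorem}\label{construction} Let $S$ be an Ehresmann semigroup, and let $\psi:A_S^*\longrightarrow K$ be an order-preserving homomorphism, into an ordered monoid, that determines $\vp_S$. Then $S$ has a relational cover. If $S$ is a monoid, the cover may be taken to be a $T$-proper monoid. In either case the underlying set is finite if $S$ and $K$ are finite.
\end{theorem}

{\bf Proof}. Let $\alpha$ and $\omega$ be new symbols, and put $\Omega=P\times(K\cup\{\alpha,\omega\})$. For $e\in P$, let $\eps_e$ be the identity relation on $\{(g,q)\in\Omega:g\le e\}$. Note that $\eps_e\eps_f=\eps_{ef}$. For $a\in S$, let $\rho_a$ relate $(g,q)$ to $(h,r)$ if $(g,a,h)$ is matched and at least one of the following holds:
\[q=\alpha;\qquad r=\omega;\qquad q\in K\text{ and }r=q\cdot(\bar ah)\psi.\]
For a standard word $w=e_0\bar a_1e_1\cdots\bar a_ne_n$, put
\[w\rho=\eps_{e_0}\rho_{a_1}\eps_{e_1}\cdots\rho_{a_n}\eps_{e_n},\]
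and let $U$ be the set of all these relations. Two standard words can be joined by multiplying the last projection of the first by the first projection of the second. This multiplies both their values and their relations. In particular, $U$ is a semigroup.

We first compute domains and ranges. Whenever $(g,a,h)$ is matched, $\rho_a$ relates every $(g,q)$ to $(h,\omega)$, and relates $(g,\alpha)$ to every $(h,r)$. So Lemma~\ref{step} gives
\[(\rho_a\eps_e)^+=\eps_{(ae)^+}\qquad\text{and}\qquad(\eps_e\rho_a)^*=\eps_{(ea)^*}.\]
The identity $(xy)^+=(xy^+)^+$ and its dual hold both in $S$ and for relations. By induction on $n$, it follows that
\begin{equation}\label{domains}
(w\rho)^+=\eps_{(w\vp)^+}\qquad\text{and}\qquad(w\rho)^*=\eps_{(w\vp)^*}.
\end{equation}
Hence $U$ is an Ehresmann semigroup of relations, and $P_U=\{\eps_e:e\in P\}$.

Next we show that $w\rho$ determines $w\vp$. Under any $\rho_a$, a point with second coordinate $\alpha$ can be entered only from another such point, and a point with second coordinate $\omega$ leads only to other such points. So a path that begins and ends in $P\times K$ remains there throughout. Its first coordinates describe a matched word below $w$, and every matched word below $w$ arises in this way. Consequently
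\begin{multline*}
\{r\in K:\ ((g,g\psi),(h,r))\in w\rho\text{ for some }g,h\in P\}\\
=\{v\psi: v\text{ is matched and }v\le w\}.
\end{multline*}
The left side depends only on the relation $w\rho$. By Lemma~\ref{greatest}, and since $\psi$ preserves order, the right side has greatest element $\hat w\psi$. That element determines $\hat w\vp=w\vp$.

Thus $w\rho\mapsto w\vp$ is a well-defined map $U\longrightarrow S$. It respects multiplication and, by (\ref{domains}), both unary operations. It is surjective, since $a$ is the value of $a^+\bar a\,a^*$. It is injective on $P_U$, since $\eps_e\mapsto e$. So $U$ is a relational cover of $S$.

Now suppose that $S$ is a monoid. Then $\eps_1$ is the identity relation, and $U$ is generated as a monoid by $P_U$ and the relations $\rho_a$. Let $T$ be the plain submonoid generated by the $\rho_a$. A nonempty product of these generators is a nonempty relation, by (\ref{domains}), and so relates some $(g,\alpha)$ to some $(h,\omega)$. It is therefore not the identity, and $T\setminus\{1\}$ is a subsemigroup.

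Put $\Omega'=T\cup\{\alpha,\omega\}$. Let $\lambda_1$ be the identity relation on $\Omega'$ and, for $t\in T\setminus\{1\}$, let
\[\lambda_t=\{(q,qt):q\in T\}\cup(\{\alpha\}\times\Omega')\cup(\Omega'\times\{\omega\}).\]
Then $t\mapsto\lambda_t$ is an injective monoid homomorphism, and each $\lambda_t$ has domain and range $\Omega'$. Regard $T$ as an Ehresmann monoid with $t^+=t^*=1$. Then $U\times T$ is represented faithfully by relations on the disjoint union of $\Omega$ and $\Omega'$.

Following the pattern of the covers $S_T$ in \cite{J}, let $U'$ be the submonoid of $U\times T$ generated by the pairs $(t,t)$ and $(\eps_e,1)$. It is closed under both unary operations, and the first coordinate map makes it a cover of $U$, hence of $S$. The second coordinate map identifies all projections and is injective on the submonoid $\{(t,t):t\in T\}$. So $\sigma$ separates that submonoid, and $U'$ is $T$-proper.\eop\\

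Taking $K=A_S^*$, with $\psi$ the identity map, we obtain the unrestricted covering theorem.

\begin{corol}\label{infinite} Every Ehresmann semigroup has a relational cover, and every Ehresmann monoid has a $T$-proper one.
\end{corol}

{\bf Proof of Theorem~\ref{main}}. The implications (ii) $\Rightarrow$ (i) $\Rightarrow$ (iii) are clear.

Assume (iii), and let $U$ be a finite orderable Ehresmann semigroup that maps onto $S$. Extend its order to $U^1$, with $1$ comparable only with itself. If $e\le f$ in $P_U$, then $e=ef\preceq f$. Define $\psi:A_S^*\longrightarrow U^1$ by sending each $\bar a$ to some preimage of $a$, and each $e\in P_S$ to its least preimage $\tilde e\in P_U$. Then $\psi$ preserves order and determines $\vp_S$. By Theorem~\ref{ordered}, (iv) holds.

Assume (iv). Theorem~\ref{ordered} provides a map $\psi$, into a finite ordered monoid, to which Theorem~\ref{construction} applies. This gives (ii).

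Finally, there are at most $|S|^3$ ascents. They can be listed in polynomial time by closing the given generators under multiplication, and (\ref{squeeze}) can then be checked for each.\eop\\

The construction of the cover is effective, although the Ramsey bound makes it very large.

\section{Examples}\label{examples}

All our examples come from one construction, of Rees matrix type. Let $P$ be a finite semilattice with greatest element $\top$, let $M$ be a finite monoid, and let $c:P\longrightarrow M$ be any map. On the set $P\cup(P\times M\times P)$, extend the multiplication of $P$ by
\begin{gather*}
e(i,m,j)=(ei,m,j),\qquad (i,m,j)e=(i,m,je),\\
(i,m,j)(k,n,l)=(i,\ m\cdot(jk)c\cdot n,\ l).
\end{gather*}
Put $(i,m,j)^+=i$, $(i,m,j)^*=j$ and $e^+=e^*=e$. The result is easily seen to be an Ehresmann monoid with semilattice of projections $P$. It is aperiodic if $M$ is, since for $k\ge1$ the $k$th power of $(i,m,j)$ is $(i,(m\cdot(ji)c)^{k-1}m,j)$.

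Extend $c$ to a homomorphism $P^*\longrightarrow M$, and put $d=(\top,1,\top)$. Then
\begin{equation}\label{code}
de_1de_2\cdots de_kd=(\top,Wc,\top)\qquad\text{for }W=e_1e_2\cdots e_k\in P^*.
\end{equation}

\begin{example}\label{ten} There is an Ehresmann monoid of order ten that is not an image of any Ehresmann semigroup of relations on a finite set.
\end{example}

{\bf Proof}. Let $P=\{p,\top\}$, let $M=\{1,g\}$ be a group of order two, and put $\top c=1$ and $pc=g$. Then $d$ is idempotent. With $z=(\top,g,\top)$, the triple
\[(dpdpd,\ dpd\top d,\ d\top d\top d)=(d,z,d)\]
is an ascent. But $dzd=z\ne dd$.\eop\\

Now let $A$ be a finite poset that becomes a meet semilattice $P=A\cup\{\bot,\top\}$ when new least and greatest elements are adjoined. Let $L\subseteq A^*$ be a regular language. Regard $L$ as a language over $P$, let $c:P^*\longrightarrow M$ be its syntactic homomorphism, and write $S(L)$ for the resulting Ehresmann monoid.

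Given $P'\subseteq P$, a {\em $P'$-sequence\/} is an ascending sequence of words over $P$ in which each position either carries a constant letter or carries only letters from $P'$.

\begin{lemma}\label{transfer} (1) Let $V$ be an Ehresmann subsemigroup of $S(L)$. If there is a bound on the number of times that a $P_V$-sequence can enter or leave $L$, then $V$ has a finite relational cover.

(2) If a finite orderable Ehresmann semigroup $U$ maps onto $S(L)$, then there is an order-preserving homomorphism $\psi:P^*\longrightarrow U^1$ such that $W\psi$ determines whether $W\in L$.
\end{lemma}

{\bf Proof}. (1) By Theorems~\ref{ordered} and \ref{main}, it suffices to show that $\vp_V$ has bounded alternation. Consider an ascending sequence of nonempty words $w_t$ over $A_V$. If all their letters represent projections, the values ascend in $P$, and there are fewer than $|P|$ changes.

Otherwise the values have the form $(i_t,m_t,j_t)$. Here $i_t$ and $j_t$ ascend in $P$, so each changes fewer than $|P|$ times. Form a word $W_t$ over $P$ as follows. Replace each triple that occurs in $w_t$ by a fixed word representing its middle coordinate. Between consecutive triples insert a single letter, namely the product of their two facing coordinates and the intervening projections. Then $m_t=W_tc$, and the words $W_t$ form a $P_V$-sequence.

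There is a finite list of pairs of words $(u,v)$ such that, whenever $Wc\ne W'c$, exactly one of $uWv$ and $uW'v$ belongs to $L$ for some pair in the list. For each pair, the words $uW_tv$ again form a $P_V$-sequence. The hypothesis therefore bounds the number of changes of $m_t$.

(2) Choose a preimage $d'$ of $d$, and put $e\psi=d'\tilde e$ for $e\in P$. Then $\psi$ preserves order. By (\ref{code}), $(W\psi)d'$ is a preimage of $(\top,Wc,\top)$.\eop\\

Covers are really needed in Theorem~\ref{main}, as the simplest case of the construction shows.

\begin{example}\label{notorderable} A finite Ehresmann monoid with a finite relational cover need not be orderable. In particular, it need not be isomorphic to an Ehresmann semigroup of relations on any set.
\end{example}

{\bf Proof}. Let $A=\{a,b\}$ with $a<b$, and let $L=\{aa,bb\}$. An ascending sequence enters $L$ at most twice, so $S(L)$ has a finite relational cover by Lemma~\ref{transfer}(1). An order of the required kind would give $dadad\preceq dadbd\preceq dbdbd$. By (\ref{code}), the outer terms are equal and differ from the middle one.\eop

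\begin{theorem}\label{rank} For each $n\ge2$ there is a finite Ehresmann monoid that has no finite relational cover, although each of its Ehresmann subsemigroups generated by fewer than $n$ elements has one. Hence the class in Theorem~\ref{main} has no basis of pseudoidentities in boundedly many variables.
\end{theorem}

{\bf Proof}. Let $A=\{a_1,b_1,\ldots,a_n,b_n\}$, with $a_i<b_i$ the only strict inequalities. Put $u=a_1\cdots a_n$, $v=b_1\cdots b_n$ and $L=\{u,v\}^*$.

Raise $u^k$ to $v^k$ one letter at a time, from left to right. The resulting sequence leaves $L$ exactly $k$ times. By (\ref{code}), $\vp_{S(L)}$ does not have bounded alternation. So $S(L)$ has no finite relational cover.

Let $V$ be generated by fewer than $n$ elements. By the rules for multiplication, $P_V$ is generated as a semilattice by the elements $x^+$ and $x^*$, with $x$ a generator. The meet of two elements of $P$ is either one of them or $\bot$. So $P_V$ contains fewer than $2n$ letters of $A$, and there is an $i$ such that $a_i$ and $b_i$ do not both belong to $P_V$.

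In a $P_V$-sequence, then, no position passes from $a_i$ to $b_i$, and no factor $u$ is ever replaced by $v$. So any two terms that lie in $L$ are equal, and the sequence enters or leaves $L$ at most twice. Lemma~\ref{transfer}(1) applies to $V$.

The last statement follows because a pseudoidentity in fewer than $n$ variables holds in $S(L)$ as soon as it holds in every such $V$.\eop

\begin{theorem}\label{groups} For every finite group $G$ there is a finite aperiodic Ehresmann monoid $S$ such that $S$ has a finite relational cover, and $G$ divides every finite orderable Ehresmann semigroup that maps onto $S$.
\end{theorem}

{\bf Proof}. Let $A$ consist of a letter $\#$, the elements $g$ of $G$, and letters $(g,h)^-$ and $(g,h)^+$ for $g,h\in G$. The order is generated by
\[(g,h)^-<g<(g,h')^+\qquad(g,h,h'\in G).\]
Adjoining $\bot$ and $\top$ gives a meet semilattice.

For a nonempty word $Z=g_1\cdots g_k$ over $G$, let $h_j$ be the product of $g_1,\ldots,g_j$ in $G$. Define the {\em block\/} of $Z$ to be
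\[B(Z)=\begin{cases}(g_1,h_1)^-\cdots(g_k,h_k)^-&\text{if }h_k=1,\\ (g_1,h_1)^+\cdots(g_k,h_k)^+&\text{if }h_k\ne1.\end{cases}\]
Thus $B(Z)\le Z$ in the first case and $Z\le B(Z)$ in the second. Let $L$ consist of the words $\#B_1\#\cdots B_m\#$, where $m\ge0$ and the $B_j$ are blocks, and put $S=S(L)$.

Membership of a word in $L$ depends only on its first letter, its last letter and its set of factors of length two. So the syntactic monoid satisfies $x^2=x^3$, and $S$ is aperiodic.

Two comparable words of $L$ have their letters $\#$ in the same positions, and their corresponding blocks arise from the same words $Z$. They are therefore equal. So an ascending sequence enters or leaves $L$ at most twice, and $S$ has a finite relational cover by Lemma~\ref{transfer}(1).

Now let a finite orderable $U$ map onto $S$, and take $\psi$ as in Lemma~\ref{transfer}(2). Let $Z$ and $Z'$ be nonempty words over $G$ with $Z\psi=Z'\psi$. We claim that they have the same product in $G$. Suppose not. After appending one letter to both, we may assume that the product of $Z$ is $1$ and that of $Z'$ is not. Put $B=B(Z)$ and $B'=B(Z')$. Then
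\[(B\#)\psi\preceq(Z\#)\psi=(Z'\#)\psi\preceq(B'\#)\psi.\]
By Lemma~\ref{order}, for suitable $r$ the words
\[\#(B'\#)^r\,Z\#\,(B\#)^{2r-1}\qquad\text{and}\qquad\#(B'\#)^r(B\#)^r\]
have the same image under $\psi$. The second belongs to $L$ and the first does not, a contradiction. The claim shows that the plain subsemigroup of $U$ generated by the elements $g\psi$, for $g\in G$, maps onto $G$.\eop

\section{The one-sided case}\label{onesided}

A {\em left Ehresmann monoid\/} has only the operation $^+$. It satisfies the first four identities of Section~\ref{prelim}, together with $(x^+)^+=x^+$. Ascents and the squeeze laws are defined as before. Both laws are still required.

\begin{theorem}\label{left} A finite left Ehresmann monoid $S$ is a homomorphic image of a monoid of relations on a finite set, closed under taking domains, if and only if it satisfies the squeeze laws. In that case the homomorphism may be taken to be projection-separating.
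\end{theorem}

{\bf Proof}. The proof of necessity in Theorem~\ref{main} does not use the operation $^*$. For sufficiency, redefine $(g,a,h)$ to be matched if $g\le(ah)^+$. The first statement of Lemma~\ref{step} remains true, with $h=e$ for the converse.

Lemma~\ref{greatest} also remains true, with $\hat w=r_0\bar a_1r_1\cdots\bar a_nr_n$. This word is matched because $r_{i-1}=e_{i-1}(a_ir_i)^+$. It lies above every matched word below $w$, by the argument given there. Since $r_{i-1}a_iR_i=r_{i-1}R_{i-1}=R_{i-1}$, downward induction shows that its value is $R_0=w\vp$.

The construction of $U$ in Theorem~\ref{construction} now applies with all references to ranges omitted. Surjectivity follows from the fact that $a$ is the value of $1\,\bar a\,1$.\eop

\section{Specialization to restriction and adequate semigroups}\label{special}

A restriction semigroup is orderable by its natural partial order, so it satisfies the squeeze laws. Another standard source of Ehresmann monoids is the monoid of all subsets of a category \cite{Law2}, which is orderable by inclusion. By Theorem~\ref{main}, finite categories therefore yield no finite divisors beyond those of the monoids of relations.

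There is also a large class in which the laws hold for a different reason. A finite semigroup is a {\em block-group\/} if each $\mathcal R$-class and each $\mathcal L$-class contains at most one idempotent. This includes every finite semigroup whose idempotents commute, and hence every finite adequate semigroup.

\begin{propo}\label{block} Every finite Ehresmann semigroup that is a block-group has a relational cover on a finite set. In particular, this holds for every finite adequate semigroup.
\end{propo}

{\bf Proof}. We first show that if $e$ is idempotent and $se\mathrel{\mathcal R}s$, then $se=s$. Write $s=set$ with $t\in S^1$, and let $k$ be the idempotent power of $et$. Then $sk=s$ and $ek=k$. So $ke$ is an idempotent that is $\mathcal R$-related to $k$. Hence $ke=k$, and $se=ske=s$.

Let $(x,z,y)$ be an ascent arising from words $u\le v\le w$ over $A_S$, with $x$ idempotent. Starting from $x$, multiply on the right by the values of the letters of $u$ in turn. The final result is $xx=x$, so every intermediate product is $\mathcal R$-related to $x$. By the first paragraph, each letter $e\in P_S$ of $u$ fixes the product $s$ to which it is applied. If $e\le f$, then $sf=sef=se=s$ also. So reading $v$ or $w$ gives the same intermediate products as reading $u$, and $xz=xy=x$.

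Dually $zx=yx=x$. Therefore $yzx=yx$ and $xzy=xy$, and Theorem~\ref{main} applies.\eop\\

Theorem~\ref{groups} shows that the subgroups of $S$ do not control those of its covers. We have not determined which subgroups are needed for a given $S$, and leave the first case of that problem open.

\begin{question} Is it decidable whether a finite Ehresmann semigroup has a finite aperiodic relational cover?
\end{question}

\end{document}
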